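\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\leqc}{\leq_c}
\newcommand{\nleqc}{\nleq_c}
\newcommand{\equivc}{\equiv_c}
\newcommand{\rel}[1]{\mathrel{#1}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\ER}{\mathbf{ER}}
\newcommand{\bDark}{\mathbf{Dark}}
\newcommand{\bLight}{\mathbf{Light}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\range}{range}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Second-order arithmetic in the degrees of equivalence relations]{On coding second-order arithmetic into the degrees of equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

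\begin{abstract}
We give a short proof of a theorem of Andrews, Belin, and San Mauro: the degrees of equivalence relations on $\omega$ under computable reducibility, the light degrees, and the dark degrees each have a first-order theory computably isomorphic to second-order arithmetic. One argument covers all three structures. We show that every countable relation on the degrees above the least one is uniformly definable from parameters, and that the same formulas work inside the light degrees and inside the dark degrees. Everything is built from a single partition of $\omega$ into computable sets.
\end{abstract}

\maketitle

\section{Introduction}

Computable reducibility compares equivalence relations on the set $\omega$ of natural numbers, much as Borel reducibility compares equivalence relations on Polish spaces. We say that $R$ is \emph{computably reducible} to $S$, and write $R\leqc S$, if some computable function $f$ satisfies
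\[
x\rel{R}y\Leftrightarrow f(x)\rel{S}f(y)
\]
for all $x,y$. The resulting poset of degrees is called $\ER$. The degrees of relations with infinitely many classes fall into two parts: $\bLight$ consists of those which bound the identity relation, and $\bDark$ of those which do not.

A basic question about any degree structure is how complicated its first-order theory is. For the Turing degrees, Simpson~\cite{Simpson} showed that the theory is computably isomorphic to true second-order arithmetic $\Th^2(\mathbb{N})$, and Nerode and Shore~\cite{NS} did the same for the $m$-degrees. Bazhenov~\cite{Bazhenov} has recently added the separation degrees to the list. For equivalence relations, Andrews, Schweber, and Sorbi~\cite{ASS} first treated the degrees of the computably enumerable ones (\emph{ceers}), whose theory is computably isomorphic to first-order arithmetic. Andrews, Belin, and San Mauro~\cite[Section~4]{ABS} then proved that $\Th(\ER)$, $\Th(\bLight)$, and $\Th(\bDark)$ are all computably isomorphic to $\Th^2(\mathbb{N})$.

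Their proof has three parts. Graphs are first coded into $\bDark$, with the dark minimal ceers constructed in~\cite{AS} as vertices and certain pairs of upper bounds as edges. To reach $\ER$, the class $\bDark$ is shown to be definable, by an extended analysis of least upper bounds. To reach $\bLight$, the graphs are transferred there, and a new coding of sets is built from generic permutations.

In this paper, we prove the same theorem (Theorem~\ref{thm:main}) by one argument which needs none of these parts. The idea is to mark a degree by placing a strong minimal cover above it. We can then analyze the covers, which we choose, instead of the degrees being coded, which may be arbitrary. This defines every countable set of nonleast degrees from two parameters (Theorem~\ref{thm:sets}), and countable relations follow quickly (Theorem~\ref{thm:relations}). Besides elementary facts on c.e.\ sets, we quote only Dedekind's categoricity theorem and Myhill's isomorphism theorem.

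Several ingredients have earlier sources. Theorem~\ref{thm:relations} appears to be new, but it is the analogue of the coding theorem of Slaman and Woodin~\cite{SW} for the Turing degrees, and we deduce the complexity of the theory from it as they do. Lemma~\ref{lem:partition} is a variant of the classical construction of a cohesive set, and arguments of this kind are familiar from the work of Lachlan~\cite{Lachlan} and Ershov~\cite{Ershov} on initial segments of the $m$-degrees. Theorem~\ref{thm:covers}, on the existence of strong minimal covers, is in~\cite[Section~3]{ABS}. We reprove it, keeping the idea of gluing an auxiliary relation onto the given one in continuum many ways, but with Lemma~\ref{lem:partition} in place of a ceer from~\cite{AS}. Finally, our infinite join does the job of the join along an immune set in~\cite[Section~4]{ABS}.

After the preliminaries below, Section~\ref{sec:covers} constructs infinite joins and strong minimal covers. Section~\ref{sec:arithmetic} uses them to code sets, then relations, and then arithmetic.

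\subsection{Preliminary material}

We write $(W_e)_{e\in\omega}$ for the usual list of the c.e.\ sets, and ``countable'' includes finite and empty. Boldface letters denote degrees, so that $\mathbf{r}_n$ is the degree of $R_n$, and so on. The identity relation on $\omega$ is $\Id$. An equivalence relation $R$ is \emph{light} if $\Id\leqc R$, and \emph{dark} if it has infinitely many classes and is not light. The relation with a single class has the least degree, and $\ER^+$ denotes $\ER$ with this degree removed.

\begin{obs}\label{obs:countable}
Only countably many equivalence relations on $\omega$ are reducible to a given $S$. Hence each degree contains countably many such relations and has countably many predecessors.
\end{obs}

\begin{proof}
A relation reducible to $S$ is determined by any of its reductions.
\end{proof}

If $W$ is a nonempty c.e.\ set, then $R\restr W$ is the restriction of $R$ to $W$. Reductions between such restrictions are partial computable functions defined on the whole of the relevant domain. This creates no new degrees, because $R\restr W$ is equivalent to its pullback along a computable surjection $\omega\to W$. If $f$ reduces $X$ to $R$, then
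\begin{equation}\label{eq:range}
X\equivc R\restr\range(f),
\end{equation}
where the reduction from right to left searches for an $f$-preimage.

The \emph{uniform join} $R_0\oplus\dots\oplus R_n$ relates $(n+1)x+i$ to $(n+1)y+j$, for $i,j\leq n$, exactly when $i=j$ and $x\rel{R_i}y$. The next observation is a form of~\cite[Fact~2.3]{ASS}.

\begin{obs}\label{obs:split}
For $X$ on $\omega$, we have $X\leqc R_0\oplus\dots\oplus R_n$ if and only if $\omega$ is a disjoint union of computable sets $Z_0,\dots,Z_n$, each a union of $X$-classes, such that $X\restr Z_i\leqc R_i$ whenever $Z_i\neq\emptyset$.
\end{obs}

\begin{proof}
Given a reduction $f$, let $Z_i=\{x: f(x)\equiv i \pmod{n+1}\}$. Conversely, given reductions $f_i$ of the pieces, send $x\in Z_i$ to $(n+1)f_i(x)+i$.
\end{proof}

We call $V$ a \emph{strong minimal cover} of $R$ if $R<_cV$ and every $X<_cV$ satisfies $X\leqc R$. This term always refers to the whole of $\ER$.

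\begin{lemma}\label{lem:finite}
Let $V_i$ be a strong minimal cover of $R_i$ for each $i\leq n$, and let $X\leqc V_0\oplus\dots\oplus V_n$. Then either $X\leqc R_0\oplus\dots\oplus R_n$, or $V_i\leqc X$ for some $i$.
\end{lemma}

\begin{proof}
Take $Z_0,\dots,Z_n$ from Observation~\ref{obs:split}. If $X\restr Z_i\equivc V_i$ for some $i$, then $V_i\leqc X$. Otherwise each nonempty $Z_i$ has $X\restr Z_i<_cV_i$, and so $X\restr Z_i\leqc R_i$. Now apply Observation~\ref{obs:split} in the other direction.
\end{proof}

\section{Infinite joins and covers}\label{sec:covers}

By~\eqref{eq:range}, the degrees below a relation are those of its restrictions to c.e.\ sets. We control these restrictions by building our relations on a partition of $\omega$ which c.e.\ sets treat in only two ways.

\begin{lemma}\label{lem:partition}
There is a partition of $\omega$ into infinite computable sets $D_0,D_1,\dots$ with the following property. The tails $T_n=\bigcup_{m\geq n}D_m$ are computable, and for every c.e.\ set $W$ there is an $n$ such that
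\[
T_n\cap W=\emptyset\qquad\text{or}\qquad T_n\subseteq W.
\]
\end{lemma}

\begin{proof}
Let $T_0=\omega$, and suppose that $T_e$ is infinite and computable. If $T_e\cap W_e$ is infinite, let $H$ be an infinite computable subset of it. Otherwise, let $H=T_e\setminus W_e$. In both cases $H$ is an infinite computable subset of $T_e$ which is contained in $W_e$ or disjoint from $W_e$. Let $T_{e+1}$ consist of the second, fourth, sixth, \dots\ elements of $H$ in increasing order, and let $D_e=T_e\setminus T_{e+1}$. Both sets are infinite and computable. Since $\min T_{e+1}>\min T_e$, the sets $T_e$ have empty intersection. So the $D_e$ partition $\omega$, with tails $T_e$, and $n=e+1$ works for $W_e$.
\end{proof}

We fix this partition, and we let $p_n\colon D_n\to\omega$ be the increasing bijection. Each $p_n$ is partial computable. No uniformity in $n$ is claimed, and each reduction below will use only finitely many of the $p_n$.

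\subsection{Infinite joins}

We first put a different relation on each block.

\begin{defn}
Given equivalence relations $R_0,R_1,\dots$, let $\bigsqcup_nR_n$ relate $x$ to $y$ exactly when, for some $n$, we have $x,y\in D_n$ and $p_n(x)\rel{R_n}p_n(y)$.
\end{defn}

\begin{lemma}\label{lem:infinite}
Let $U=\bigsqcup_nR_n$.
\begin{enumerate}
\item $R_0\oplus\dots\oplus R_n\leqc U$ for every $n$.
\item If $X\leqc U$, then for some $n$, either $X\leqc R_0\oplus\dots\oplus R_n$ or $R_n\leqc X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $p_0,\dots,p_n$ show that
\[
U\restr D_n\equivc R_n\qquad\text{and}\qquad U\restr(D_0\cup\dots\cup D_n)\equivc R_0\oplus\dots\oplus R_n.
\]
This gives (1). For (2), write $X\equivc U\restr W$ with $W$ c.e. By Lemma~\ref{lem:partition}, there is an $n$ such that $W\subseteq D_0\cup\dots\cup D_n$ or $D_n\subseteq W$. These cases give the two alternatives.
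\end{proof}

\subsection{Strong minimal covers}

Next, we put the same relation on every block and glue the copies together.

\begin{thm}\label{thm:covers}
Every $R$ with at least two classes has strong minimal covers of uncountably many degrees.
\end{thm}

\begin{proof}
Fix numbers $a,b$ in different $R$-classes. For $A\subseteq\omega$, define a function $g=g_A$ by setting, for $x\in D_n$,
\[
g(x)=\begin{cases}
p_n(x)-1&\text{if }p_n(x)>0,\\
a&\text{if }p_n(x)=0\text{ and }n\in A,\\
b&\text{if }p_n(x)=0\text{ and }n\notin A.
\end{cases}
\]
Then $g$ is computable on each $D_n$, and hence on each $\omega\setminus T_n$. Define $V=V_A$ by
\[
x\rel{V}y\Leftrightarrow g(x)\rel{R}g(y).
\]
The map $x\mapsto p_0^{-1}(x+1)$ reduces $R$ to $V$.

Suppose that $X\leqc V$, say $X\equivc V\restr W$ with $W$ c.e. Lemma~\ref{lem:partition} leaves two cases.
\begin{enumerate}
\item $T_n\cap W=\emptyset$ for some $n$. Then $g$ is computable on $W$, so it reduces $V\restr W$ to $R$. Thus $X\leqc R$.
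\item $T_n\subseteq W$ for some $n$. Let $h(x)=x$ for $x\in T_n$, and let $h(x)=p_n^{-1}(g(x)+1)$ for $x\notin T_n$. Then $h$ is computable, takes its values in $W$, and satisfies $g\circ h=g$. So $h$ reduces $V$ to $V\restr W$, and $X\equivc V$.
\end{enumerate}
Therefore $V_A$ is a strong minimal cover of $R$ unless $V_A\leqc R$.

Distinct sets $A$ give distinct relations $V_A$, because $n\in A$ exactly when $p_n^{-1}(0)\rel{V_A}p_0^{-1}(a+1)$. By Observation~\ref{obs:countable}, the $V_A$ have uncountably many degrees, of which only countably many are below $\mathbf{r}$.
\end{proof}

\subsection{Preserving lightness and darkness}

From now on, $\bP$ is any one of $\ER^+$, $\bLight$, and $\bDark$. The next lemma is the only place where we distinguish between them.

\begin{lemma}\label{lem:closure}
The set $\bP$ is infinite. If $R,R_0,R_1,\dots$ have degrees in $\bP$, then so do each $R_0\oplus\dots\oplus R_n$, the relation $\bigsqcup_nR_n$, and every strong minimal cover of $R$.
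\end{lemma}

\begin{proof}
Each of the listed relations bounds a member of $\bP$. This proves closure for $\ER^+$ and $\bLight$, which are closed upwards. For $\bDark$, it shows that the listed relations have infinitely many classes, and it remains to see that none is light.

We have $\Id\restr W\equivc\Id$ for every infinite c.e.\ set $W$. So, by~\eqref{eq:range}, no dark relation is reducible to $\Id$. If $\Id\leqc R_0\oplus\dots\oplus R_n$, then some $Z_i$ in Observation~\ref{obs:split} is infinite, so $\Id\leqc R_i$, which is impossible. Lemma~\ref{lem:infinite}(2), with $X=\Id$, now rules out $\Id\leqc\bigsqcup_nR_n$. If $V$ is a strong minimal cover of $R$ and $\Id\leqc V$, then $\Id\leqc R$ or $R\leqc V\equivc\Id$, and both are impossible.

The degree of $\Id$ is in $\ER^+$ and in $\bLight$. The relation whose classes are the sets $D_n$ is dark, since by Lemma~\ref{lem:partition} no infinite c.e.\ set meets each $D_n$ at most once. So $\bP$ is nonempty, and it is infinite by Theorem~\ref{thm:covers} and closure under covers.
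\end{proof}

\section{The complexity of the three first-order theories}\label{sec:arithmetic}

We can now prove the main result.

\begin{thm}[Andrews, Belin, and San Mauro~\cite{ABS}]\label{thm:main}
Each of $\Th(\ER)$, $\Th(\bLight)$, and $\Th(\bDark)$ is computably isomorphic to $\Th^2(\mathbb{N})$.
\end{thm}

\subsection{The strategy}

We will show that first-order formulas over $\bP$ can quantify over all countable subsets of $\bP$, and then over all countable relations on $\bP$. This is enough to single out the standard model of arithmetic together with its power set.

All formulas are evaluated in the poset $\bP$. Let $x\prec y$ abbreviate
\[
x<y\ \wedge\ \forall z\,(z<y\to z\leq x).
\]
We need two evident facts. For each $\mathbf{y}$, at most one $\mathbf{x}$ satisfies $\mathbf{x}\prec\mathbf{y}$. Also, if $\mathbf{r}\in\bP$ and $V$ is a strong minimal cover of $R$, then $\mathbf{r}\prec\mathbf{v}$. By Lemma~\ref{lem:closure}, all the joins and covers chosen below have their degrees in $\bP$.

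\subsection{Coding countable sets}

One parameter bounds the set to be coded. The other bounds a cover of each of its members.

\begin{defn}
For $\mathbf{c},\mathbf{u}\in\bP$, let $S(\mathbf{c},\mathbf{u})$ be the set of $x\in\bP$ such that
\[
x\leq\mathbf{c}\ \wedge\ \exists y\,(x\prec y\leq\mathbf{u}\ \wedge\ y\nleq\mathbf{c}).
\]
\end{defn}

\begin{thm}\label{thm:sets}
The sets $S(\mathbf{c},\mathbf{u})$ are exactly the countable subsets of $\bP$.
\end{thm}

\begin{proof}
Each $S(\mathbf{c},\mathbf{u})$ is countable by Observation~\ref{obs:countable}, and $S(\mathbf{c},\mathbf{c})$ is empty. Let $\{\mathbf{r}_n:n\in\omega\}\subseteq\bP$ be given, with repetitions allowed, and put $C=\bigsqcup_nR_n$. By Theorem~\ref{thm:covers} and Observation~\ref{obs:countable}, each $R_n$ has a strong minimal cover $V_n\nleqc C$. Put $U=\bigsqcup_nV_n$. Then $\mathbf{v}_n$ witnesses that $\mathbf{r}_n\in S(\mathbf{c},\mathbf{u})$.

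Conversely, let $\mathbf{y}$ witness that $\mathbf{x}\in S(\mathbf{c},\mathbf{u})$. We claim that $V_n\leqc Y$ for some $n$. If not, then Lemma~\ref{lem:infinite}(2) gives $Y\leqc V_0\oplus\dots\oplus V_m$ for some $m$, and Lemma~\ref{lem:finite} gives
\[
Y\leqc R_0\oplus\dots\oplus R_m\leqc C,
\]
contrary to $\mathbf{y}\nleq\mathbf{c}$. So fix $n$ with $\mathbf{v}_n\leq\mathbf{y}$. If $\mathbf{v}_n<\mathbf{y}$, then $\mathbf{v}_n\leq\mathbf{x}\leq\mathbf{c}$, contrary to the choice of $V_n$. Hence $\mathbf{y}=\mathbf{v}_n$, and so $\mathbf{x}=\mathbf{r}_n$.
\end{proof}

\subsection{Coding countable relations}

We represent a tuple by the join of fresh covers of its entries. For $k\geq1$, let $\rho_k(x_1,\dots,x_k)$ be the formula
\[
(\exists b\in S_0)(\exists y_1\in S_1)\cdots(\exists y_k\in S_k)\ \bigwedge_{j=1}^k\,(x_j\prec y_j\leq b),
\]
where $S_j$ stands for $S(\mathbf{c}_j,\mathbf{u}_j)$. It is a first-order formula with $2k+2$ parameters.

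\begin{thm}\label{thm:relations}
As its parameters range over $\bP$, the formula $\rho_k$ defines exactly the countable subsets of $\bP^k$.
\end{thm}

\begin{proof}
The relation defined is countable, because each $S_j$ is countable and $y_j$ determines $x_j$. It is empty when $S_0$ is empty. Now let
\[
Q=\{(\mathbf{r}_{n,1},\dots,\mathbf{r}_{n,k}):n\in\omega\}\subseteq\bP^k,
\]
and put $C=\bigsqcup_n(R_{n,1}\oplus\dots\oplus R_{n,k})$. By Theorem~\ref{thm:covers} and Observation~\ref{obs:countable}, we can choose, one after another, strong minimal covers $V_{n,j}$ of $R_{n,j}$ which have pairwise distinct degrees and are not reducible to $C$. They are pairwise incomparable, since anything strictly below one of them is reducible to $C$.

Put $B_n=V_{n,1}\oplus\dots\oplus V_{n,k}$. We claim that
\begin{equation}\label{eq:tuples}
V_{m,j}\leqc B_n\Leftrightarrow m=n.
\end{equation}
The implication from right to left is clear. Suppose that $V_{m,j}\leqc B_n$. Since $V_{m,j}\nleqc C$, it is not reducible to $R_{n,1}\oplus\dots\oplus R_{n,k}$. So Lemma~\ref{lem:finite} gives $V_{n,i}\leqc V_{m,j}$ for some $i$, and incomparability gives $m=n$.

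By Theorem~\ref{thm:sets}, there are parameters for which $S_0=\{\mathbf{b}_n:n\in\omega\}$ and $S_j=\{\mathbf{v}_{n,j}:n\in\omega\}$ for $1\leq j\leq k$. By~\eqref{eq:tuples}, the only member of $S_j$ below $\mathbf{b}_n$ is $\mathbf{v}_{n,j}$. So $\mathbf{b}_n$ witnesses $\rho_k$ for the tuple $(\mathbf{r}_{n,1},\dots,\mathbf{r}_{n,k})$ and for no other. Thus $\rho_k$ defines $Q$.
\end{proof}

\subsection{Coding arithmetic}

What remains is a routine translation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equivalence relations are coded by subsets of $\omega$, and reducibility, lightness, and darkness are arithmetical in the codes. Reading equality of degrees as $\equivc$, we obtain an $m$-reduction of each of the three theories to $\Th^2(\mathbb{N})$.

For the converse, write the language of second-order arithmetic with ternary symbols $A$ and $M$ for the graphs of addition and multiplication. Let $\pi$ say that $A$ and $M$ are graphs of total operations $+$ and $\cdot$, and that there are elements $0$ and $1$ such that:
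\begin{itemize}
\item the map $x\mapsto x+1$ is injective and omits $0$;
\item $x+0=x$ and $x+(y+1)=(x+y)+1$ for all $x,y$;
\item $x\cdot0=0$ and $x\cdot(y+1)=x\cdot y+x$ for all $x,y$;
\item every set which contains $0$ and is closed under $x\mapsto x+1$ contains all elements.
\end{itemize}
Dedekind's theorem says that, when set variables range over all subsets, the models of $\pi$ are exactly the isomorphic copies of $(\mathbb{N},+,\cdot)$.

Given a sentence $\theta$ of second-order arithmetic, let $\theta^*$ be the following first-order sentence about posets:
\begin{quote}
There are parameters which define a set $N$ by means of $S$, and relations $A,M\subseteq N^3$ by means of $\rho_3$, such that $\pi\wedge\theta$ holds when number variables range over $N$ and set variables range over the sets $S(c,u)$ contained in $N$.
\end{quote}
Whatever the parameters are, $N$ is countable, so by Theorem~\ref{thm:sets} the set variables range over all subsets of $N$. Hence, if $\bP\models\theta^*$, then $\theta$ is true. Conversely, since $\bP$ is infinite, some countable subset of it carries a copy of $(\mathbb{N},+,\cdot)$. Theorems~\ref{thm:sets} and~\ref{thm:relations} supply parameters for this copy, so $\bP\models\theta^*$ whenever $\theta$ is true.

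Thus $\Th^2(\mathbb{N})\leq_m\Th(\bP)$ for each of the three choices of $\bP$. Relativizing quantifiers to the elements other than the least one gives $\Th(\ER^+)\leq_m\Th(\ER)$. Finally, all these reductions can be made injective by padding their values with valid conjuncts. By Myhill's isomorphism theorem~\cite{Myhill}, sets which are $1$-reducible to each other are computably isomorphic.
\end{proof}

\end{document}
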